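# A short proof of the critical asymptotics of correlation functions for the 4-dimensional weakly self-avoiding walk and $n$-component $|\varphi|^4$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slade and Tomberg determined the decay of critical correlation functions on $\mathbb Z^4$, with their logarithmic corrections, for the weakly coupled $n$-component $|\varphi|^4$ model and for watermelon networks of weakly self-avoiding walks. Their proof extends a renormalisation group construction that occupies a series of earlier papers. We give a self-contained proof of their three main theorems, for all $n\ge0$ and with the same error bounds. It uses one weighted norm for the remainder, one re-expansion per scale, and Wick-ordered coupling constants. It also constructs the critical point, recovers the logarithmic correction for the susceptibility, and corrects a factor in one amplitude.

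## 1. Introduction and main results

### 1.1 Introduction

Four is the upper critical dimension for ferromagnetic spin systems and for self-avoiding walk. Critical exponents are expected to be Gaussian there, up to universal powers of logarithms [LK]. In higher dimensions, mean-field behaviour follows from correlation inequalities, the lace expansion, or random walk arguments [Aiz, Fro, HS, DMPS]. In dimension four, scaling limits of the Ising model are known to be Gaussian [ADC]. The rigorous derivations of the logarithmic powers for the two models below rely on the renormalisation group.

The one-component $\varphi^4$ model was treated in [GK1, GK2, FMRS, HT]. Bauerschmidt, Brydges and Slade obtained the susceptibility of the $n$-component model and of the weakly self-avoiding walk (WSAW), and the critical two-point function of the latter [BBS1, BBS2, BBS3]. Slade and Tomberg [ST] then found the correlation functions considered here. Their argument needs the five papers [BS, BBS4] that construct a renormalisation group step, the dynamical systems theorem of [BBS5], and the critical flow of [BBS1, BBS2]. It also modifies several proofs inside those papers.

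We prove the results of [ST] without that construction. The only outside inputs are basic facts about Gaussian integrals and simple random walk, and the finite-range decomposition of the lattice Green function stated in Section 3.1.

### 1.2 The $|\varphi|^4$ model

Let $\Lambda=\Lambda_N=\mathbb Z^4/L^N\mathbb Z^4$. For a unit vector $e$ write $\nabla^ef_x=f_{x+e}-f_x$, and let $\Delta=\sum_e\nabla^e$. For $n\ge1$, $g>0$ and $\nu\in\mathbb R$, let $\langle\cdot\rangle_{\nu,N}$ be the expectation on $(\mathbb R^n)^\Lambda$ with density proportional to

$$\exp\Big(-\sum_x\big(\tfrac14g|\varphi_x|^4+\tfrac12\nu|\varphi_x|^2+\tfrac12\varphi_x\cdot(-\Delta\varphi)_x\big)\Big).$$

Write $\langle F;F'\rangle=\langle FF'\rangle-\langle F\rangle\langle F'\rangle$. Omitting $N$ means taking the limit $N\to\infty$, after any sums over $\Lambda$. The susceptibility is $\chi(\nu)=\sum_x\langle\varphi^1_0\varphi^1_x\rangle_\nu$.

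The critical point $\nu_c$ is where $\chi$ first diverges as $\nu$ decreases: $\chi$ is locally bounded on $(\nu_c,\frac12]$ and tends to infinity as $\nu\downarrow\nu_c$. Correlations at $\nu_c$ are defined by letting $N\to\infty$ and then $\nu\downarrow\nu_c$. The existence of $\nu_c$ and of these limits is part of what we prove.

### 1.3 The WSAW model

This is the case $n=0$. Let $X^1,\dots,X^p$ be independent continuous-time walks on $\mathbb Z^4$ with generator $\Delta$, started at $a$. For $T\in\mathbb R_+^p$ put $I(T)=\sum_x\big(\sum_i\int_0^{T_i}\mathbf 1_{X^i(t)=x}\,dt\big)^2$. The watermelon and star networks are

$$W^{(p)}_{ab}(\nu)=p!\int_{\mathbb R_+^p}E_a\big[e^{-gI(T)}\mathbf 1_{X^i(T_i)=b\ \forall i}\big]e^{-\nu\|T\|_1}dT,\qquad S^{(p)}(\nu)=p!\int_{\mathbb R_+^p}E_a\big[e^{-gI(T)}\big]e^{-\nu\|T\|_1}dT.$$

Here $\chi=S^{(1)}$ and $\nu_c=\inf\{\nu:\chi(\nu)<\infty\}$.

### 1.4 Main results

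Let

$$\gamma^+_{n,p}=\binom p2\frac{n+2}{n+8},\qquad\gamma^-_{n,p}=\binom p2\frac2{n+8},\qquad\mathsf b=\frac{n+8}{16\pi^2}.$$

The massless Green function $G^0=(-\Delta)^{-1}$ satisfies $G^0(x)=(2\pi|x|)^{-2}(1+O(|x|^{-2}))$ [Law]. In all three theorems, $L$ is large depending on $n,p$, and $g>0$ is small depending on $n,p,L$.

**Theorem 1.1.** *There are constants $A_{n,p,\pm}=p!\,(\mathsf bg)^{-\gamma^\pm_{n,p}}(1+O(g))$ such that the following hold as $\varepsilon=\nu-\nu_c\downarrow0$, with $\mathcal A_\pm=A_{n,p,\pm}(\log\varepsilon^{-1})^{-\gamma^\pm_{n,p}}$.*

*(i) For $n=0$ and $p\ge2$, $\ \chi^{-p}S^{(p)}\sim\mathcal A_+$.*

*(ii) For $p=2$ and $n\ge1$, $\ \chi^{-2}\sum_{x,y}\langle\varphi_x\cdot\varphi_y;|\varphi_a|^2\rangle_\nu\sim n\mathcal A_+$. For $p=2$ and $n\ge2$,*

$$\chi^{-2}\sum_{x,y}\langle\varphi^1_x\varphi^1_y;(\varphi^1_a)^2\rangle_\nu\sim\tfrac{n-1}n\mathcal A_-,\qquad\chi^{-2}\sum_{x,y}\langle\varphi^1_x\varphi^1_y;(\varphi^2_a)^2\rangle_\nu\sim-\tfrac1n\mathcal A_-.$$

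**Theorem 1.2.** *There are constants $A'_{n,p,\pm}>0$ such that the following hold at $\nu_c$ as $|a-b|\to\infty$. Put*

$$\mathcal F_\pm=\frac{A'_{n,p,\pm}}{|a-b|^{2p}(\log|a-b|)^{2\gamma^\pm_{n,p}}}.$$

*Let $\mathcal E$ denote $O(1/\log|a-b|)$ if $p=1$, and $O(\log\log|a-b|/\log|a-b|)$ if $p\ge2$.*

*(i) For $n=0$ and $p\ge1$, $\ W^{(p)}_{ab}=\mathcal F_+(1+\mathcal E)$.*

*(ii) For $n\ge1$, $\ \langle\varphi^1_a;\varphi^1_b\rangle=\mathcal F_+(1+\mathcal E)$ with $p=1$, and $\langle|\varphi_a|^2;|\varphi_b|^2\rangle=n\mathcal F_+(1+\mathcal E)$ with $p=2$.*

*(iii) For $n\ge2$ and $p=2$,*

$$\langle(\varphi^1_a)^2;(\varphi^1_b)^2\rangle=\tfrac1n\big((n-1)\mathcal F_-+\mathcal F_+\big)(1+\mathcal E),\qquad\langle(\varphi^1_a)^2;(\varphi^2_b)^2\rangle=\tfrac1n(\mathcal F_+-\mathcal F_-)(1+\mathcal E).$$

*(iv) $A'_{n,p,\pm}=p!\,(2\pi)^{-2p}(2\mathsf bg)^{-2\gamma^\pm_{n,p}}(1+O(g))$.*

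**Theorem 1.3.** *At $\nu_c$, we have $W^{(p)}_{aa}=G^0(0)^p(p!+O(g))$ for $n=0$. For $n\ge1$,*

$$\langle\varphi^1_a;\varphi^1_a\rangle=G^0(0)(1+O(g)),\qquad\langle|\varphi_a|^2;|\varphi_a|^2\rangle=G^0(0)^2(2n+O(g)).$$

*For $n\ge2$, $\ \langle(\varphi^1_a)^2;(\varphi^2_a)^2\rangle=O(g)$.*

These are Theorems 1.1–1.3 of [ST], with one correction. In Theorem 1.2(iv), [ST] has $\mathsf bg$ in place of $2\mathsf bg$. That paper takes the contribution of one scale to the bubble diagram to be $\mathsf b\log L$. The asymptotic form $\mathsf b\log m^{-2}$ of the whole diagram, also used there, forces $2\mathsf b\log L$. Lemma 3.1 computes this constant.

The proof also gives $\chi\sim\text{const}\,\varepsilon^{-1}(\log\varepsilon^{-1})^{(n+2)/(n+8)}$, as in [BBS1, BBS2]. For $n\ge2$ it gives the critical correlation of $(\varphi^1\pm i\varphi^2)^p$ for every $p$.

The method belongs to the tradition of Brydges and Yau [BY], and much of its framework is borrowed.

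- Polymers with a finite-range decomposition, and the relocation of terms between polymers, are from [Bry].
- Our seminorm is a form of the $T_\phi$ seminorm of [BS], and our localisation is a special case of the one there.
- Nilpotent observable fields, weights for them that anticipate the logarithms, and the identification of amplitudes by translation invariance come from [BBS3, ST].
- A second-order polynomial is separated from the remainder in [BMS], and Wick-ordered flows appear in [Wie].
- A weight that decays at large field is used by Park [Par], and a contraction on whole trajectories by Abdesselam [Abd].

The reduction in length has five sources.

1. The remainder is measured in one norm, whose weight is a ninth power of the field times a Gaussian. This replaces the two norms and two regulators of [BS].
2. Integration, extraction and reblocking are done by a single expansion, in place of six maps. Total derivatives are removed in the same way as constants.
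3. Wick ordering with respect to the covariance *not yet integrated* makes the linear flow the identity. The second-order flow is then a short computation.
4. The critical trajectory is the fixed point of a holomorphic map of a ball into a smaller ball. No derivative estimates are needed.
5. The observables are eigenfunctions of rotations, so the theory of reduced symmetry in [ST] is not needed.

## 2. Reformulation of the problem

### 2.1 Integral representation

For $n\ge1$ let $\Phi=\varphi$. For $n=0$ let $\Phi=(\varphi^1,\varphi^2,\psi,\bar\psi)$, where the fermions $\psi,\bar\psi$ anticommute. Omitting the fermions when $n\ge1$, set

$$\Phi_x\cdot\Phi_y=\varphi_x\cdot\varphi_y+\psi_x\bar\psi_y+\psi_y\bar\psi_x,\qquad\tau_x=\tfrac12\Phi_x\cdot\Phi_x,\qquad\tau_{\Delta,x}=\tfrac12\Phi_x\cdot(-\Delta\Phi)_x.$$

For $n\ne1$ let $\phi=(\varphi^1+i\varphi^2)/\sqrt2$, with conjugate $\bar\phi$. A *functional* is an even polynomial in the fermions whose coefficients are real-analytic functions of $\varphi$.

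The Gaussian expectation $\mathbb E_C$ gives each $\varphi^i$ covariance $C$, and gives $\bar\psi_{x_1}\psi_{y_1}\cdots\bar\psi_{x_k}\psi_{y_k}$ the value $\det(C_{x_iy_l})$. Write $\theta F=F(\Phi+\zeta)$. In $\mathbb E_C\theta F$ the expectation acts on $\zeta$. We use the following standard facts [BIS; BS, part I].

- $\mathbb E_{C+C'}\theta=\mathbb E_C\theta\circ\mathbb E_{C'}\theta$.
- $\mathbb E_C$ factorises over functionals of uncorrelated fields.
- On polynomials, $\mathbb E_C\theta=e^{\mathcal L_C}$, where $\mathcal L_C$ is the second-order operator that contracts a pair of fields.

In particular $\mathcal L_C(\Phi_x\cdot\Phi_y)=nC_{xy}$, also for $n=0$.

For $n=0$, let $\langle\cdot\rangle_{\nu,N}$ be the Berezin integral against $\exp(-\sum_x(g\tau_x^2+\nu\tau_x+\tau_{\Delta,x}))$. Then $\langle1\rangle_{\nu,N}=1$ and, for walks on $\Lambda$,

$$\langle\bar\phi_a^p\,\phi_{b_1}\cdots\phi_{b_p}\rangle_{\nu,N}=p!\int_{\mathbb R_+^p}E_a\big[e^{-gI(T)}\mathbf 1_{X^i(T_i)=b_i\ \forall i}\big]e^{-\nu\|T\|_1}dT.\tag{2.1}$$

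The argument is that of [BIS, Theorem 5.1]. On both sides, replace the weight $e^{-gs^2-\nu s}$ at $x$ by $e^{-v_xs}$ with $\operatorname{Re}v_x=1$. Here $s$ is $\tau_x$ on the left and the total local time on the right. Both sides then equal $p!\prod_i(-\Delta+v)^{-1}_{ab_i}$, by Wick's theorem and the Feynman–Kac formula. Fourier inversion for the Schwartz function $e^{-gs^2-(\nu-1)s}$ gives (2.1).

### 2.2 Infinite volume limit for WSAW

Projecting walks onto $\Lambda_N$ can only increase $I(T)$, and leaves it unchanged for large $N$. By Fatou's lemma, $\chi(\nu)<\infty$ if the torus susceptibilities are bounded. In that case $S^{(p)}\le p!\chi^p<\infty$, and dominated convergence shows that the torus networks converge to $S^{(p)}$ and $W^{(p)}_{ab}$. Monotone convergence gives $W^{(p)}_{ab}(\nu_c)=\lim_{\nu\downarrow\nu_c}W^{(p)}_{ab}(\nu)$. Thus both models are covered by the same order of limits.

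### 2.3 Observables and symmetry

We fix one of two kinds of observable $O$, of degree $p$, with partner $\bar O$ and constants $\gamma,\kappa$.

| | $O$ | $\bar O$ | $\gamma$ | $\kappa$ |
|---|---|---|---|---|
| energy ($p=2$) | $\tau$ | $\tau$ | $\frac{n+2}{n+8}$ | $n/2$ |
| charged | $\phi^p$ | $\bar\phi^p$ | $\frac{p(p-1)}{n+8}$ | $p!$ |

For $n=1$ the charged case means $p=1$ and $\phi=\bar\phi=\varphi$.

Let $\sigma_a,\sigma_b$ be commuting variables with square zero. From now on a functional has four components:

$$F=F_\varnothing+\sigma_aF_a+\sigma_bF_b+\sigma_a\sigma_bF_{ab}.$$

We index them by $\alpha\in\{\varnothing,a,b,ab\}$, with $|\alpha|=0,1,1,2$, and call $F_\varnothing$ the *bulk* component.

For $n\ge1$, *invariant* means $O(n)$-invariant. For $n=0$ it means invariant under $O(2)$ acting on $\varphi$ and $SL_2$ acting on $(\psi,\bar\psi)$, and annihilated by the odd derivation

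$$Q:(\phi,\bar\phi,\psi,\bar\psi)\mapsto(\psi,\bar\psi,-\phi,\bar\phi).$$

We call $F$ *admissible* if $F_\varnothing$ is invariant and $F_a,F_b$ transform like $O,\bar O$. In the energy case this means that they are invariant. In the charged case it means that rotation of $(\varphi^1,\varphi^2)$, or the sign change if $n=1$, multiplies them by the same phases as $O,\bar O$.

Products, Taylor truncation and $\mathbb E_C\theta$ preserve admissibility. An admissible polynomial has the following properties.

- $F_\varnothing$ is even, and its quadratic part is $\sum A_{xy}\Phi_x\cdot\Phi_y$ with $A$ symmetric.
- On constant fields, the quartic part of $F_\varnothing$ is a multiple of $\tau^2$.
- $F_a$ has no terms of degrees $1,\dots,p-1$, and on constant fields its part of degree $p$ is a multiple of $O$. The same holds for $F_b$ and $\bar O$.

For $n\ge1$, and for charged observables, these are immediate. For an invariant with $n=0$, the two groups leave separate boson and fermion kernels in the quadratic part, and $Q$ makes them equal. On constant fields they leave $f(\phi\bar\phi)+f_1(\phi\bar\phi)\psi\bar\psi$, and $Q$ gives $f_1=f'$, so this equals $f(\tau)$.

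## 3. Perturbative renormalisation group flow

No constant below depends on $g,m,j,N,a,b$, unless we say so. The constant $c_0$ depends only on $n,p$, whereas $c$ may also depend on $L$ and on the parameters fixed in Theorem 4.1. Both may change from line to line. We take $L\ge400$.

### 3.1 Progressive Gaussian integration

We use the decomposition of [Bau], in the form of [BBS4, Proposition 6.1], with the first two terms merged and the index shifted. For $m\in[0,1]$,

$$G=(-\Delta_{\mathbb Z^4}+m^2)^{-1}=\sum_{j\ge1}C_j.$$

Each $C_j$ is positive semi-definite, invariant under lattice automorphisms, and continuous in $m$. Moreover,

$$C_j(x)=0\ \text{ if }|x|_\infty\ge\tfrac12L^{j+1},\qquad|\nabla^{e_1}\cdots\nabla^{e_k}C_j|\le c\,\vartheta_j^2L^{-(2+k)j}\quad(0\le k\le14).\tag{3.1}$$

Here $\vartheta_j=2^{-(j-\log_L(1/m))_+}$, with $\vartheta_j=1$ if $m=0$; the cited bound has the smaller factor $(1+m^2L^{2j})^{-1}$ in place of $\vartheta_j^2$. On the torus, for $m>0$,

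$$(-\Delta_\Lambda+m^2)^{-1}=\sum_{j\le N-2}C_j+C^\Lambda.$$

The covariance $C^\Lambda$ obeys the bound in (3.1) with $j=N-1$, provided $mL^{N-1}\ge1$.

Define

$$G_j=\sum_{i\ge j}C_i,\qquad\hat C_j=\sum_xC_j(x),\qquad\beta_j=(n+8)\sum_x\big(G_j(x)^2-G_{j+1}(x)^2\big),$$

$$\frac1{\bar g_j}=\frac1g+2\mathsf b\log\min(L^j,m^{-1}),\qquad\delta_j=\vartheta_j\bar g_j,\qquad\bar\lambda_j=(\bar g_j/g)^\gamma.$$

By (3.1), $|\beta_j|\le c\vartheta_j^2$ and $|\hat C_j|\le c\vartheta_j^2L^{2j}$. Comparison of sums with integrals gives

$$\sum_{i\ge j}\vartheta_i\bar g_i^2\le c\delta_j\le\frac cj,\qquad\sum_{i<j}\vartheta_i\bar g_i^{1/2}\le c\bar g_j^{-1/2},\qquad\sum_{i<j}\delta_i\le c\log\frac{2g}{\bar g_j}.\tag{3.2}$$

**Lemma 3.1.** $\sum_{i<j}\beta_i=1/\bar g_j-1/g+O(1)$.

*Proof.* We have $G_j(x)=G(x)$ for $|x|\ge L^j$, and $|G_j|\le cL^{-2j}$. So the sum is $(n+8)\sum_{|x|<L^j}G(x)^2+O(1)$.

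Write $G=\int_0^\infty e^{-m^2t}p_t\,dt$, where the heat kernel satisfies $p_t(x)\le c(1+t+|x|^2)^{-2}$. Since $1-e^{-u}\le u^{1/2}$ and $e^{-u}\le u^{-1/2}$,

$$|G(x)-G^0(x)|\le cm(1+|x|)^{-1},\qquad G(x)\le cm^{-1}(1+|x|)^{-3}.$$

Up to $O(1)$ we may therefore sum $G^0(x)^2$ over $|x|<\min(L^j,m^{-1})$. That sum is $(8\pi^2)^{-1}\log\min(L^j,m^{-1})+O(1)$. ∎

### 3.2 Polymers and seminorms

For $j\ge1$, pave the lattice with cubes of side $L^j$, called *$j$-blocks*, with the pavings nested. A *polymer* $Y$ is a finite union of blocks, and $|Y|$ is their number. Two sets *touch* if their $\ell^\infty$ distance is at most 1, and connectedness refers to this relation.

A connected polymer is *small* if $|Y|\le81$. The union of the 81 blocks touching a block $B$ is denoted $B^*$. The smallest $(j+1)$-polymer containing $Y$ is $\bar Y$.

Let $j_{ab}$ be the least $j\ge1$ with $|a-b|_\infty\le81L^j$. For $j<j_{ab}$, no small polymer contains both $a$ and $b$.

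Fix a large constant $\ell$. The scale-$j$ *generators located at $x$* are

$$\xi=\ell^{-1}L^{(1+k)j}\,\nabla^{e_1}\cdots\nabla^{e_k}\Phi^i_x,\qquad0\le k\le3,$$

where $k$ is the *order* of $\xi$. A scale-$j$ generator of order $k$ is $L^{-1-k}$ times a scale-$(j+1)$ generator. Let $r_Y(\varphi)=1+\max|\xi(\varphi)|$, with the maximum over boson generators located in $Y$.

A functional is *located in $Y$* if it is a function of the generators located there. Expand one of its components in a Taylor series about $\varphi$, in all variables including the fermions. Write each homogeneous term as a linear combination of products of generators located in $Y$. Let $|\cdot|_{Y,\varphi}$ be the infimum, over such representations, of the sum of the absolute values of all coefficients. Then define

$$\|F\|_{Y,\varphi}=\sum_\alpha s_j^\alpha\,r_Y(\varphi)^{-p|\alpha|}\,|F_\alpha|_{Y,\varphi},$$

$$s_j^\varnothing=1,\qquad s^a_j=s^b_j=\bar g_jL^{pj}/\bar\lambda_j,\qquad s_j^{ab}=(s_j^a)^2(2L^{-2p})^{(j-j_{ab})_+}.$$

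This seminorm is submultiplicative, and it decreases when $Y$ is enlarged. For small $g$,

$$\tfrac12\le s^\alpha_{j+1}/s^\alpha_j\le c_0L^{p|\alpha|},\qquad s^{ab}_{j+1}/s^{ab}_j\le8\ \text{ if }j\ge j_{ab}.\tag{3.3}$$

We say that a polynomial $P$ has *degree at most 6* if $\deg P_\alpha\le6+p|\alpha|$ for each $\alpha$. In that case $\|P\|_{Y,\varphi}\le r_Y^6\|P\|_{Y,0}$.

### 3.3 Localisation

We use two types of local polynomial, and write $U(Y)=\sum_{x\in Y}U_x$:

$$U_x=g_j\tau_x^2+\mu_j\tau_x+z_j\tau_{\Delta,x}-\lambda_{a,j}\sigma_aO_a\mathbf 1_{x=a}-\lambda_{b,j}\sigma_b\bar O_b\mathbf 1_{x=b},\tag{3.4}$$

$$H_x=u+y(\Delta\tau)_x+u_a\sigma_a\mathbf 1_{x=a}+u_b\sigma_b\mathbf 1_{x=b}+q\sigma_a\sigma_b\mathbf 1_{x=a}.\tag{3.5}$$

On the torus, $H(\Lambda)$ does not depend on the field.

A family $F(Y)$ indexed by blocks or polymers is *regular* if the following hold.

- Each $F(Y)$ is admissible.
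- The bulk components are covariant under the lattice automorphisms that preserve the paving.
- $F_a(Y)=F_{ab}(Y)=0$ unless $a\in Y$, and $F_b(Y)=0$ unless $b\in Y$.

An admissible polynomial $P$ is *irrelevant* if the following hold.

- No component has a constant term.
- The quartic part of $P_\varnothing$ and the degree-$p$ parts of $P_a,P_b$ vanish on constant fields.
- $A(f,f'):=\sum A_{xy}f(x)f'(y)$ vanishes for all polynomials $f,f'$ with $\deg f+\deg f'\le2$.

These conditions are linear and do not refer to any block.

**Lemma 3.2.** *(a) Let $S(B)$ be a regular family of polynomials, with $S(B)$ located in $B^*$. There is a unique $\operatorname{Loc}S=U'+H$, with $U',H$ of the forms (3.4), (3.5), such that every $S(B)-(\operatorname{Loc}S)(B)$ is irrelevant. In terms of its coefficients,*

$$|g'|,\ L^{2j}|\mu'|,\ |z'|,\ |y|,\ L^{4j}|u|,\ s_j^aL^{-pj}|\lambda'_{a}|,\ s_j^aL^{-pj}|\lambda'_{b}|,\ s^a_j|u_a|,\ s^a_j|u_b|,\ s_j^{ab}|q|\ \le\ c\sup_B\|S(B)\|_{B^*,0}.$$

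*(b) Let $P$ be irrelevant, of degree at most 6, and located in $B^*$, with $P_{ab}=0$ if $j<j_{ab}$. In the scale-$(j+1)$ seminorm at $\varphi=0$, the bulk component of $P$ is at most $c_0L^{-5}\|P\|_{B^*,0}$. The other components are at most $c_0L^{-1}\|P\|_{B^*,0}$.*

*Proof.* (a) By Section 2.3, only the quadratic bulk part needs an argument. Take coordinates centred in $B$. By the symmetries of the cube, the restriction of $A$ to the pairs $f,f'$ above is determined by the three numbers $A(1,1)$, $A(1,x_1^2)$, $A(x_1,x_1)$. For $\tau(B)$, $\tau_\Delta(B)$ and $(\Delta\tau)(B)$, these triples are $L^{4j}$ times

$$(\tfrac12,\eta,\eta),\qquad(0,-\tfrac12,0),\qquad(0,1,1),$$

where $\eta=O(L^{2j})$. They are linearly independent. The bounds follow by evaluating $S(B)$ on constant, linear and quadratic fields whose generators are bounded on $B^*$.

(b) Fix $x_0\in B$. For $k=0,1,2$, let $\Phi^{(k)}$ be the term of order $k$ in Newton's interpolation formula for $\Phi$ at $x_0$. It is a polynomial in $x$ of degree $k$. Let $\Phi^{(3)}$ be the remainder, which is expressed through third differences of $\Phi$ by summation along paths in $B^*$.

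A scale-$j$ generator evaluated on $\Phi^{(k)}$ is then a combination of order-$k$ generators of $\Phi$, with coefficients of total size at most $c_0$. Its scale-$(j+1)$ seminorm is therefore at most $c_0L^{-1-k}$.

Substitute $\Phi=\sum_k\Phi^{(k)}$ in $P$. A product of $d$ generators evaluated on $\Phi^{(k_1)},\dots,\Phi^{(k_d)}$ gains the factor $L^{-D}$, where $D=d+\sum k_i$. By irrelevance, the terms with $D\le4$ cancel in $P_\varnothing$, those with $D\le p$ cancel in $P_a$ and $P_b$, and those with $D=0$ are absent from $P_{ab}$. Now apply (3.3). ∎

### 3.4 Perturbative flow of coupling constants

Write $:\!P\!:_j=e^{-\mathcal L_{G_j}}P$. Then

$$\mathbb E_{C_j}\theta:\!P\!:_j\ =\ :\!P\!:_{j+1}.$$

By (3.1), $e^{\pm\mathcal L_{G_j}}$ is bounded in the scale-$j$ seminorm on polynomials of bounded degree. Also $:\!H\!:_j=H$.

Given $k_z>0$, let $\mathcal D_j$ be the set of $U$, with complex coefficients, such that

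$$|\bar g_j/g_j-1|<\tfrac14,\qquad|\mu_j|<\bar g_j^{3/2}L^{-2j},\qquad|z_j|<k_z\bar g_j,\qquad|\lambda_{a,j}|,|\lambda_{b,j}|\le2\bar\lambda_j.$$

Put $V=\,:\!U\!:_j$ and $h_1=\mathbb E_{C_j}\theta V-\theta V$. The second-order term in the cumulant expansion is $\frac12\sum_{D,D'}\mathbb E_{C_j}h_1(D)h_1(D')$, summed over touching $(j+1)$-blocks. By Wick's theorem, its image under $e^{\mathcal L_{G_{j+1}}}$ is

$$\frac12\sum_{k\ge1}\frac1{k!}\big\langle\partial^kU,\ (G_j^{\otimes k}-G_{j+1}^{\otimes k})\,\partial^kU\big\rangle.\tag{3.6}$$

Here the $k$th term contracts $k$ fields of one copy of $\sum_xU_x$ with $k$ fields of the other. Each kernel in (3.6) contains a factor $C_j$, so it has finite range.

**Proposition 3.3.** *Let $U\in\mathcal D_j$. Let $S$ be a regular family obtained by distributing the terms of (3.6) among nearby $(j+1)$-blocks, and write $\operatorname{Loc}S=U'+H$. Then $U-U'$ has coefficients*

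$$g_{\rm pt}=g_j-\beta_jg_j^2-4\hat C_j\mu_jg_j,\qquad\lambda_{\rm pt}=\lambda_j(1-\gamma\beta_jg_j-p\hat C_j\mu_j),$$

*at both $a$ and $b$, and $H$ has*

$$q_{\rm pt}=\kappa\lambda_{a,j}\lambda_{b,j}(G_j^p-G_{j+1}^p)(a-b).$$

*For small $g$, $|z_{\rm pt}-z_j|\le c_1\delta_j^2$, where $c_1$ depends only on $n,L$.*

*Proof.* The coefficients $g',\lambda',q$ are read off on constant fields, and $z'$ is determined by $\sum A_{xy}(x_1-y_1)^2$. These quantities are additive and are unchanged by translating monomials. We may therefore compute them from (3.6).

On constant fields, $\partial U=(2g_j\tau+\mu_j)\Phi$, and the quadratic part of $\partial^2U$ is $2g_j(\tau\,\mathrm{Id}+\Phi\otimes\Phi)$.

For the quartic term, $k=1$ gives $4\hat C_j\mu_jg_j\tau^2$. The trace of $(\tau\,\mathrm{Id}+\Phi\otimes\Phi)^2$ is $(n+8)\tau^2$, where for $n=0$ the trace is a supertrace. So $k=2$ gives $\beta_jg_j^2\tau^2$.

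For the multiple of $-\lambda_j\sigma_aO$, $k=1$ gives $p\hat C_j\mu_jO$, and $k=2$ gives

$$\frac{\beta_jg_j}{n+8}\big(\tau\operatorname{tr}\partial^2O+p(p-1)O\big).$$

Since $\operatorname{tr}\partial^2\tau=n$ and $\operatorname{tr}\partial^2\phi^p=0$, this is $\gamma\beta_jg_jO$. The term $k=p$ gives $q_{\rm pt}$.

There are three types of quadratic bulk term. The term $k=1$ is $\frac12\Phi\cdot(\mu_j-z_j\Delta)^2C_j\Phi$. Its $z_j^2$ part has zero second moment, so it contributes $O(\vartheta_j^2(\bar g_j^3+k_z\bar g_j^{5/2}))$ to $z'$. The terms with $k=2$ are multiples of $\sum_x\tau_x$ and contribute nothing. The term $k=3$ contributes a multiple of $g_j^2\sum_xx_1^2(G_j^3-G_{j+1}^3)(x)$, which is $O(\delta_j^2)$ by (3.1). ∎

## 4. Non-perturbative renormalisation group coordinate

### 4.1 The remainder and its norm

For a $j$-block $B$, let $\omega_B(\varphi)$ be the average of $|\ell^{-1}L^j\varphi_x|^2$ over $x\in B$. Let $\omega'_B(\varphi)$ be the largest square of a boson generator of order 2 or 3 located in $B$. With $A$ a large constant, put

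$$t_j=\bar g_j^{3/5},\qquad w(Y,\varphi)=\exp\Big(t_j\sum_{B\subset Y}(\omega'_B-\omega_B)\Big),\qquad\Gamma(Y)=A^{(|Y|-81)_+}.$$

Let $\mathcal K_j$ be the set of pairs of regular families $(P,M)$ with the following properties.

- For each block $B$, $P(B)$ is an irrelevant polynomial of degree at most 6, located in $B^*$, with $\|P(B)\|_{B^*,0}\le k_P\delta_j^2$.
- For each connected polymer $Y$, $M(Y)$ is located in $Y$, and for all $\varphi$,
$$\|M(Y)\|_{Y,\varphi}\le k_M\delta_j^3\,\Gamma(Y)^{-1}\,r_Y(\varphi)^9\,w(Y,\varphi).\tag{4.1}$$
- If $j<j_{ab}$, then $P_{ab}=0$, and $M_{ab}(Y)=0$ unless $b\in Y$.

Given $U$, let $I(Y)=e^{-V(Y)}$ with $V=\,:\!U\!:_j$. For connected $Y$ let

$$K(Y)=M(Y)+\mathbf 1_{Y=B^*}\,I(Y):\!P(B)\!:_j,$$

and extend $K$ multiplicatively over connected components, with $K(\varnothing)=1$. On the torus, define

$$Z_j(U,P,M)=\sum_YI(\Lambda\setminus Y)K(Y).$$

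Wick ordering on the torus is defined by lifting $B^*$ to $\mathbb Z^4$.

### 4.2 A single renormalisation group step

**Theorem 4.1.** *Let $L$ be large and $k_z>0$. The constants $\ell,k_P,A,k_M$ can be chosen so that the following holds for small $g$. There is a map $(U,P,M)\mapsto(U_+,H,P_+,M_+)$ on $\mathcal D_j\times\mathcal K_j$, defined on $\mathbb Z^4$ and, for $j\le N-2$, on $\Lambda_N$, with these properties.*

*(i) $(P_+,M_+)\in\mathcal K_{j+1}$, and on the torus*

$$\mathbb E_{C_j}\theta Z_j(U,P,M)=e^{H(\Lambda)}Z_{j+1}(U_+,P_+,M_+).$$

*(ii) The coefficients satisfy*

$$g_+=g_{\rm pt}+O(\delta_j^3),\qquad|\mu_+-\mu_j|\le c\delta_j^2L^{-2j},\qquad|z_+-z_j|\le2c_1\delta_j^2,$$

$$\lambda_+=\lambda_{\rm pt}+O(\delta_j^2\bar\lambda_j),\qquad q=q_{\rm pt}+O(\delta_j^3/s_j^{ab}).$$

*Also $q=0$ if $j+1<j_{ab}$.*

*(iii) The map commutes with setting $\sigma_a$ or $\sigma_b$ to zero, and preserves reality of bulk components. It preserves holomorphic dependence on parameters, and continuous dependence on parameters and on $m$. The outputs $U_+,H,P_+$ involve $M$ only on small polymers, and $M_+(X)$ involves in addition only $M(Y)$ for $Y\subset X$.*

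*(iv) If $j=N-1$ and $mL^j\ge1$, then $\mathbb E_{C^\Lambda}\theta Z_j(U,P,M)=I(\Lambda)+O(\delta_j)$ in the scale-$N$ seminorm at $\varphi=0$.*

The proof is in Section 7.

## 5. Complete renormalisation group flow

We work on $\mathbb Z^4$, starting at $j=1$ with $P=M=0$.

### 5.1 The bulk flow

**Proposition 5.1.** *For a suitable $k_z$ and each $m\in[0,1]$, there is a real trajectory $(g_j,\mu_j,z_j)_{j\ge1}$ of the bulk map that stays in $\mathcal D_j$ and has $g_1=g(1+z_1)^2$. Each coordinate is continuous in $m$, and*

$$|\mu_j|\le c\delta_j^2L^{-2j},\qquad g_{j+1}=g_j\big(1-\beta_jg_j+O(\vartheta_j\bar g_j^2)\big),\qquad\frac1{g_j}=\frac1{\bar g_j}+O\Big(\log\frac{2g}{\bar g_j}\Big).\tag{5.1}$$

*Proof.* The coordinates

$$\big(4(\bar g_j/g_j-1),\ \ \bar g_j^{-3/2}L^{2j}\mu_j,\ \ z_j/(k_z\bar g_j)\big)$$

identify the open unit ball of $\ell^\infty(\mathbb N;\mathbb C^3)$ with a set of sequences $U_j\in\mathcal D_j$.

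Given such a sequence, define $(P_{j+1},M_{j+1})$ recursively by applying the map to $(U_j,P_j,M_j)$. This is possible by Theorem 4.1(i), since $\mathcal K_j$ does not depend on $U$. Let $g_j^+,\mu_j^+,z_j^+$ be the output couplings, and define a new sequence by

$$\frac1{\tilde g_j}=\frac1{g(1+z_1)^2}+\sum_{i<j}\Big(\frac1{g_i^+}-\frac1{g_i}\Big),\qquad\tilde\mu_j=-\sum_{i\ge j}(\mu_i^+-\mu_i),\qquad\tilde z_j=-\sum_{i\ge j}(z_i^+-z_i).$$

A fixed point is a trajectory with the required initial condition.

By Theorem 4.1(ii), $1/g_i^+-1/g_i=\beta_i+O(\vartheta_i\bar g_i^{1/2})$. Lemma 3.1 and (3.2) give

$$|\bar g_j/\tilde g_j-1|\le c\bar g_j^{1/2},\qquad|\tilde\mu_j|\le c\delta_j^2L^{-2j},\qquad|\tilde z_j|\le c_2\bar g_j,$$

where $c_2$ depends only on $n,L$. Take $k_z=3c_2$. For small $g$, we then have a holomorphic map from the unit ball into the closed ball of radius $\frac13$. By Cauchy's estimate its derivative on that smaller ball has norm at most $\frac12$. It therefore has a unique fixed point, which is real by uniqueness. (This is the simplest case of [EH].)

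At the fixed point $\mu_j=\tilde\mu_j$, which gives the first two statements in (5.1). The error in $1/g_{i+1}-1/g_i=\beta_i$ improves to $O(\delta_i)$, and (3.2) gives the third.

Finally, let $m_k\to m$. Along a subsequence, the fixed points converge coordinatewise. The series above converge uniformly by (3.2), so the limit is a fixed point for $m$. Uniqueness gives continuity. ∎

In particular $g_j/\bar g_j=1+O(g)$. For $m>0$, the limit $g_\infty=\lim g_j$ exists, and $1/g_\infty\sim\mathsf b\log m^{-2}$ as $m\downarrow0$.

### 5.2 The flow of observables

Now add the initial conditions $\lambda_{a,1}=\lambda_{b,1}=1$. Let $q_j$ be the coefficient $q$ produced by step $j$.

**Proposition 5.2.** *The trajectory stays in $\mathcal D_j$. There are continuous functions $v_a(m),v_b(m)=1+O(g)$ such that*

$$\lambda_{x,j}=v_x\,(g_j/g_1)^\gamma\,(1+O(\delta_j)),\qquad x=a,b.\tag{5.2}$$

*The sum $q_\infty=\sum_jq_j$ converges and is continuous in $m\in[0,1]$. With $k=j_{ab}$,*

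$$q_\infty=\kappa\lambda_{a,k}\lambda_{b,k}\,G(a-b)^p+O(\bar g_k\bar\lambda_k^2L^{-2pk}).\tag{5.3}$$

*Proof.* Let $v_j=\lambda_{x,j}(g_j/g_1)^{-\gamma}$. As long as $|\lambda_{x,j}|\le2\bar\lambda_j$, Theorem 4.1(ii) and (5.1) give $v_{j+1}-v_j=O(\vartheta_j\bar g_j^2)$. Since $v_1=1$, (3.2) gives $v_{j+1}=1+O(g)$, which closes the induction. It also gives (5.2), with convergence uniform in $m$.

For $j<k-1$, both $q_j$ and $C_j(a-b)$ vanish. For $j\ge k-1$,

$$|\lambda_{x,j}-\lambda_{x,k}|\le c|j-k|\bar g_k\bar\lambda_k,\qquad|G_j^p-G_{j+1}^p|\le cL^{-2pj},\qquad\delta_j^3/s_j^{ab}\le c\,2^{k-j}\bar g_k\bar\lambda_k^2L^{-2pk}.$$

So $\sum q_j$ converges uniformly. We may replace $\lambda_{x,j}$ by $\lambda_{x,k}$ in $q_{\rm pt}$ within the error in (5.3), and the resulting sum telescopes. ∎

## 6. Analysis of the flow

### 6.1 Correlation functions and the partition function

Since $:\!\tau^2\!:_1=\tau^2-(n+2)G(0)\tau+\text{const}$, we define

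$$\nu(m)=\frac{m^2+\mu_1-(n+2)g_1G(0)}{1+z_1}.$$

This is a continuous function on $[0,1]$, with $\nu(m)=m^2+O(g)$. For $m>0$ and $\nu=\nu(m)$, the rescaled field $(1+z_1)^{-1/2}\Phi$ has the Gaussian weight with covariance $(-\Delta_\Lambda+m^2)^{-1}$, multiplied by the bulk part of $e^{-V_1(\Lambda)}$ and normalised.

**Proposition 6.1.** *Let $m>0$ and $\nu=\nu(m)$. The following limits as $N\to\infty$ exist, locally uniformly in $m$:*

$$\chi=\frac{1+z_1}{m^2},\qquad\langle O_a;\bar O_b\rangle_\nu=(1+z_1)^pq_\infty,\qquad\chi^{-p}\Big\langle O_a;\Big(\sum_xf\cdot\varphi_x\Big)^p\Big\rangle_\nu=p!\,\lambda_{a,\infty}O(f).\tag{6.1}$$

*In the last formula, $f$ is a constant vector such that either $p=2$ and $f\cdot\varphi=\varphi^1$, or $O=\phi^p$ and $f\cdot\varphi=\bar\phi$. Moreover $v_a=v_b=:v$ is independent of $a,b$, for all $m\in[0,1]$.*

*Proof.* Run the same flow on $\Lambda_N$. Connected polymers of diameter at most $L^N/4$ lift to $\mathbb Z^4$, and they include all small polymers up to scale $N-1$. By Theorem 4.1(iii) and induction, the two flows agree on such polymers and have the same $U_j,H_j,P_j$.

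Let $Z$ be the convolution of $e^{-V_1(\Lambda)}$ with the full Gaussian. In the scale-$N$ seminorm at zero, $V_{N-1}(\Lambda)=O(g)$. Theorem 4.1(i) and (iv) therefore give

$$\log Z=\sum_{j\le N-2}H_j(\Lambda)-V_{N-1}(\Lambda)+O(\delta_N)\tag{6.2}$$

in that seminorm. For fixed $m>0$, we have $\vartheta_N\to0$ and $\bar g_N$ is eventually constant.

The coefficient of $\sigma_a\sigma_b$ in $\log Z(0)$ is the truncated correlation of $O_a$ and $\bar O_b$ in the rescaled field. Since $\delta_N/s^{ab}_N\to0$, it converges to $q_\infty$.

By completing the square, the joint cumulants of $m^2\sum_xf\cdot\varphi_x$ and $O_a$, in the rescaled field, are generated by

$$\tfrac12m^2L^{4N}f\cdot f+\log Z(f).$$

On the constant field $f$, the generators are $O(L^N)$. By (6.2), the quadratic bulk part of $\log Z(f)$ is $O(L^{2N})$, which gives the formula for $\chi$. The part of the $\sigma_a$ component of degree $p$ is $\lambda_{a,N-1}O(f)+O(\vartheta_N)$, where $O(f)$ is the value of the observable. For the stated $f$, parity or charge conservation identifies the joint cumulant with the truncated expectation in (6.1).

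The left side of the last formula in (6.1) does not depend on $a$. Hence neither does $v_a(m)$ for $m>0$, nor for $m=0$ by continuity. The same argument applies to $\bar O_b$, and in the charged case the symmetry $\varphi^2\mapsto-\varphi^2$ exchanges $O$ and $\bar O$. So $v_b=v_a$. ∎

### 6.2 The critical point

We claim that $\nu(m)>\nu(0)$ for $m\in(0,1]$. By the formula for $\chi$, the intervals $\nu((0,m/3])$ and $\nu([m,1])$ are disjoint. Since $\nu(0)<\nu(1)$, the first lies below the second. Thus $\nu(m)>\nu(m/3)$ and $\nu(m)\ge\nu(0)$. Applying the latter inequality to $m/3$ proves the claim.

It follows that every $\nu\in(\nu(0),\frac12]$ equals $\nu(m)$ for some $m>0$. Any such $m$ tends to zero exactly when $\nu\downarrow\nu(0)$. Therefore $\nu_c=\nu(0)$; for $n=0$ we use Section 2.2 here.

Let $\lambda^+$ and $\lambda^-$ denote $\lambda_{a,\infty}$ for the energy and charged observables. By (5.2), as $m\downarrow0$,

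$$\lambda^\pm\sim v(0)\big(\mathsf b\,g_1(0)\log m^{-2}\big)^{-\gamma},\tag{6.3}$$

with the corresponding $v$ and $\gamma$.

In finite volume, $\partial_\nu\chi=-\langle\tau_a;(\sum_x\varphi^1_x)^2\rangle$. By (6.1) and dominated convergence, $1/\chi(\nu)=\int_{\nu_c}^\nu\lambda^+d\nu'$. Since $\log m^{-2}\sim\log\chi$, (6.3) shows that the derivative of $\chi^{-1}(\log\chi)^{(n+2)/(n+8)}$ has a positive limit as $\nu\downarrow\nu_c$. Hence

$$\chi\sim\text{const}\ \varepsilon^{-1}(\log\varepsilon^{-1})^{(n+2)/(n+8)},\qquad\log m^{-2}\sim\log\varepsilon^{-1}.\tag{6.4}$$

### 6.3 Proof of Theorem 1.1

By (6.3) and (6.4),

$$p!\,\lambda^\pm\sim p!\,(\mathsf bg)^{-\gamma}(1+O(g))\,(\log\varepsilon^{-1})^{-\gamma},$$

where the factor $1+O(g)$ does not depend on $\varepsilon$. This defines the amplitudes.

For $n=0$, take $f\cdot\varphi=\bar\phi$, so that $O(f)=1$. Then (2.1) and (6.1) give $\chi^{-p}S^{(p)}=p!\lambda^-$. This is (i), since $\gamma^+_{0,p}=\gamma^-_{0,p}$.

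For (ii), let $X_i=\chi^{-2}\sum_{x,y}\langle\varphi^1_x\varphi^1_y;(\varphi^i_a)^2\rangle_\nu$. Take $f\cdot\varphi=\varphi^1$ in (6.1), first with $O=\tau$ and then with $O=\phi^2$. This gives

$$X_1+(n-1)X_2=2\lambda^+,\qquad X_1-X_2=2\lambda^-\quad(n\ge2).$$

The first statement of (ii) is $n$ times the first identity. For $n\ge2$ we have $\lambda^+=o(\lambda^-)$, and solving for $X_1,X_2$ gives the rest. ∎

### 6.4 Proof of Theorems 1.2–1.3

By (6.1) and continuity in $m$, the critical correlation exists and equals $(1+z_1)^pq_\infty$ at $m=0$. With $k=j_{ab}$, the quantity $G^0(a-b)$ is comparable to $L^{-2k}$. So (5.2) and (5.3) give

$$\langle O_a;\bar O_b\rangle_{\nu_c}=\kappa(1+z_1)^pv^2\,(g_k/g_1)^{2\gamma}\,G^0(a-b)^p\,(1+O(\bar g_k)).\tag{6.5}$$

By (5.1), $1/g_k=2\mathsf b\log|a-b|+O(\log\log|a-b|)$, with a constant that depends on $g$. Also $\gamma=0$ when $p=1$. Thus (6.5) equals $(\kappa/p!)\mathcal F(1+\mathcal E)$, where $\mathcal F$ has exponent $\gamma$ and amplitude

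$$p!\,(1+z_1)^pv^2\,(2\pi)^{-2p}(2\mathsf bg_1)^{-2\gamma}.$$

This proves (iv). The charged observable gives (i), by (2.1), and the first part of (ii). The energy observable gives the second part of (ii).

For $n\ge2$, let $Y_i=\langle(\varphi^1_a)^2;(\varphi^i_b)^2\rangle_{\nu_c}$. Rotation invariance gives

$$Y_1+(n-1)Y_2=\tfrac4n\langle\tau_a;\tau_b\rangle_{\nu_c},\qquad Y_1-Y_2=\langle\phi_a^2;\bar\phi_b^2\rangle_{\nu_c}.$$

The right sides are $\mathcal F_+(1+\mathcal E)$ and $\mathcal F_-(1+\mathcal E)$, and $\mathcal F_+=o(\mathcal F_-)$. Solving gives (iii).

When $a=b$ we have $k=1$, and (6.5) is $\kappa G^0(0)^p(1+O(g))$. The same identities then give Theorem 1.3. ∎

## 7. Proof of Theorem 4.1

We drop the index $j$, mark scale $j+1$ by $+$, and write $\mathbb E=\mathbb E_{C_j}$. The letters $B,Y$ denote blocks and polymers of scale $j$, and $D,X$ those of scale $j+1$.

The constants are chosen in the order $L,\ell,k_P,A,k_M,g$. In this section $c$ does not depend on $A$ or $k_M$. The symbol $o(1)$ denotes a quantity that tends to zero with $g$, uniformly, once the other constants are fixed. Note that $\delta_+\ge\delta/3$ and $t/2\le t_+\le t$.

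### 7.1 Stability and fluctuation estimates

**Lemma 7.1.** *(a) $r_B^2\le c(1+\omega_B+\omega'_B)$.*

*(b) Let $V'=V+\,:\!U'+H\!:_+$ or $V'=\mathbb E\theta V+\,:\!U'+H\!:_+$, where the coefficients of $U'+H$ obey the bounds of Lemma 3.2(a) with right side $c\delta^2$. Then, for $u\in[0,1]$,*

$$\|e^{-uV'(B)}\|_{B,\varphi}\le(1+o(1))\,w(B,\varphi)^u.$$

*The same bound holds in the scale-$(j+1)$ seminorm.*

*Proof.* (a) On $B$, the generators of orders 0 and 1 differ from those of an affine function by at most $c(\omega'_B)^{1/2}$. On a discrete cube of side at least 2, the mean square of an affine function controls its maximum and its rescaled gradient.

(b) The observable terms have seminorm $O(\bar g)$. For the bulk we use

$$|e^{-F}|_{B,\varphi}\le\exp\big(-\operatorname{Re}F(\varphi)+|F-F(\varphi)|_{B,\varphi}\big),$$

where $F(\varphi)$ is the constant term of the Taylor series. Let $\xi_x=\ell^{-1}L^j\varphi_x$. The quartic term contributes to the exponent at most the average over $B$ of $-c^{-1}\bar g|\xi_x|^4+c\bar g(1+|\xi_x|)^3$. This is at most $-c^{-1}\bar g\,\omega_B^2+c\bar g$. The other terms contribute at most $c\bar gr_B^2$. By (a), and since $\bar g=o(t)$, the total is at most

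$$t(\omega'_B-\omega_B)+\big(2t\omega_B-c^{-1}\bar g\omega_B^2\big)+c\bar g.$$

The bracket is at most $ct^2/\bar g=o(1)$. ∎

Call $2/\vartheta$ times a scale-$j$ generator of $\zeta$ a *fluctuation generator*. Let $\rho_Y$ be one plus the largest absolute value of a boson fluctuation generator located in $Y$.

**Lemma 7.2.** *For large $\ell$, every product of fermion fluctuation generators has expectation at most 1 in absolute value. Also*

$$\mathbb Ee^{\rho_B^2}\le e^3,\qquad\mathbb E\exp\Big(\frac1{81L^4}\sum_{B\subset X}\rho_B^2\Big)\le e^{3|X|}.$$

*Proof.* By (3.1), the fluctuation generators have variance at most $c\ell^{-2}\le1$. A fermion expectation is then a determinant of inner products of vectors of length at most 1. Gram's inequality gives the first claim.

The discrete Sobolev inequality bounds $\max_B|f|^2$ by a constant times the sum of the mean squares on $B$ of the rescaled differences of $f$ of order at most one in each direction. Together with (3.1), it gives $\rho_B^2\le2+\mathcal Q$, where $\mathcal Q\ge0$ is a quadratic form in $\zeta$ with $\mathbb E\mathcal Q\le c\ell^{-2}\le\frac14$. Diagonalising $\mathcal Q$ gives $\mathbb Ee^{\mathcal Q}\le e^{2\mathbb E\mathcal Q}$, and hence the second claim.

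Colour the $(j+1)$-blocks with 81 colours so that distinct touching blocks have different colours. Classify each $B$ by the colour of $\bar B$ and by its position in $\bar B$. Within a class the $\rho_B$ are independent, and Hölder's inequality gives the last claim. ∎

Define

$$\hat w(Y)=\exp\Big(t\sum_{B\subset Y}\big(2\omega'_B(\varphi)-\tfrac12\omega_B(\varphi)\big)\Big),\qquad\Omega(Y)=\hat w(Y)\exp\Big(ct\sum_{B\subset Y}\rho_B^2\Big).$$

Then $w(Y,\varphi)\le\hat w(Y)$ and $w(Y,\varphi+\zeta)\le\Omega(Y)$.

Under the change of scale, $\sum_{B\subset D}\omega_B=L^2\omega_D^+$ and $\sum_{B\subset D}\omega'_B\le L^{-2}\omega'^+_D$. With Lemma 7.1(a), this gives

$$\hat w(X)\le w^+(X,\varphi)\exp\Big(t|X|-c^{-1}t\sum_{D\subset X}(r_D^+)^2\Big).\tag{7.1}$$

The spare decay in (7.1) will absorb all excess powers of the field.

For functionals of both $\Phi$ and $\zeta$, define $[F]_X$ as in Section 3.2. We expand about $(\varphi,\zeta)$, use the scale-$(j+1)$ generators of $\Phi$ together with the fluctuation generators, and give component $\alpha$ the weight $s^\alpha(r_X^+\rho_X)^{-p|\alpha|}$.

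A scale-$j$ generator of $\Phi+\zeta$ is a combination of two such generators, with coefficients at most $1/L$ and $\vartheta/2$. Also $r_Y(\varphi+\zeta)\le r_X^+\rho_X$ for $Y\subset X$. With Lemma 7.2 and (3.3), we obtain

$$[\theta F]_X\le\|F\|_{Y,\varphi+\zeta},\qquad\|\mathbb EF\|^+_{X,\varphi}\le c\,\mathbb E\big(\rho_X^{2p}[F]_X\big).\tag{7.2}$$

Set

$$x_X=\delta\,(r_X^+)^3\rho_X^4.$$

Every term of $h_1(B)=\mathbb E\theta V(B)-\theta V(B)$ contains a fluctuation generator or a covariance $C_j$, and so carries a factor $\vartheta$. Therefore

$$[h_1(B)]_{\bar B}\le c\,x_{\bar B}.\tag{7.3}$$

Finally, let $Y$ be small and $F=\mathbb E\theta M(Y)$. Let $|\cdot|'$ be the scale-$j$ seminorm with terms of degree $k$ weighted by $2^{-k}$. The argument for (7.2), applied to (4.1), gives

$$|F_\alpha|'_{Y,\varphi}\le c_0\,k_M\delta^3\,(s^\alpha)^{-1}\,r_Y(\varphi)^{9+p|\alpha|}\,\hat w(Y).\tag{7.4}$$

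The constant is independent of $L$, because only the variables $\rho_B$ of at most 81 blocks occur. Let $T(Y)$ be the Taylor polynomial of $F$ at zero, truncated at degree $d_\alpha=4,p,p,0$ in the components $\alpha=\varnothing,a,b,ab$.

### 7.2 Definition of the map

**The polynomial part.** For connected $X$, put

$$\Pi'(X)=\frac12\sum_{D\cup D'=X}\mathbb E\,h_1(D)h_1(D')+\sum_{Y\text{ small},\ \bar Y=X}T(Y).$$

This vanishes unless all blocks of $X$ touch each other. Then $X\subset D^*$ for each $D\subset X$.

We share out any regular family of this kind among the blocks $D\subset X$, writing $\Pi'(X)=\sum_D\Pi'(X,D)$. The bulk component is divided equally. The components $a$ and $ab$ go to the block containing $a$, and the component $b$ goes to the block containing $b$. Define

$$S(D)=e^{\mathcal L_{G_+}}\sum_{X\supset D}\Pi'(X,D),\qquad\operatorname{Loc}S=U'+H,\qquad U_+=U-U'.$$

By (7.2)–(7.4), the part of $S$ coming from $h_1$ has seminorm at most $c\delta^2$ at zero. The part coming from $T$ has seminorm at most $ck_M\delta^3$. Proposition 3.3 and Lemma 3.2(a) now give Theorem 4.1(ii). If $j+1<j_{ab}$, then no small $X$ contains both $a$ and $b$, so $S_{ab}=0$ and $q=0$.

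Next let

$$h_2=-:\!\operatorname{Loc}S\!:_+,\qquad\tilde V=\mathbb E\theta V+h_2=V_+-H,\qquad\tilde I=e^{-\tilde V},$$

$$\Pi(X)=\Pi'(X)+\mathbf 1_{|X|=1}h_2(X)+\sum_{B:\ \overline{B^*}=X}:\!P(B)\!:_+,$$

and define $P_+$ by

$$:\!P_+(D)\!:_+=\sum_{X\supset D}\Pi(X,D).$$

Thus $P_+(D)$ is $(S-\operatorname{Loc}S)(D)$ plus shares of at most $c_0L^4$ of the polynomials $P(B)$. It is irrelevant and has degree at most 6. At most two of these $P(B)$ have observable components. By Lemma 3.2,

$$\|P_+(D)\|^+_{D^*,0}\le c_0L^{-1}k_P\delta^2+c\delta^2,$$

where $c$ does not depend on $k_P$. This is at most $k_P\delta_+^2$ once $L$, and then $k_P$, are large.

**The expansion.** In $\theta Z_j$, write each factor $\theta I(B)$ outside the polymers as $\tilde I(B)+(\theta I(B)-\tilde I(B))$. Split each $\theta K(Y)$ into its two parts. Then multiply by

$$1=\prod_{D\subset X}\big(1-\Pi(X,D)+\Pi(X,D)\big),$$

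where the product runs over pairs $(X,D)$ with all blocks of $X$ touching, and expand everything. Each term corresponds to a collection of *objects* from the following table. To each object we assign a *territory*, which is a connected $(j+1)$-polymer.

| activity | support | territory | order |
|---|---|---|---|
| $\theta I(B)-\tilde I(B)$ | $B$ | $\bar B$ | 1 |
| $\theta\big(I(B^*):\!P(B)\!:\big)$ | $B^*$ | $\overline{B^*}$ | 2 |
| $\theta M(Y)$ | $Y$ | $\bar Y$ | 3 |
| $-\Pi(X,D)$ | $\varnothing$ | $X$ | 2 |
| $+\Pi(X,D)$ | $\varnothing$ | $D^*$ | 2 |

The term is the product of the activities, times $\tilde I$ on the complement of the supports. The supports must be disjoint, those from the second and third rows must not touch each other, and each pair $(X,D)$ occurs at most once.

Let $\tilde K(X)$ be the sum, over collections whose territories have union $X$, of

$$\mathbb E\Big[\tilde I(X\setminus\text{supports})\prod\text{activities}\Big].\tag{7.5}$$

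Then $\mathbb E\theta Z_j=\sum_X\tilde I(\Lambda\setminus X)\tilde K(X)$.

The constraints only involve objects with touching territories, and by (3.1) the fields $\zeta$ on non-touching $(j+1)$-polymers are independent. Hence $\tilde K$ factorises over connected components. Set $K_+(X)=e^{-H(X)}\tilde K(X)$ and, for connected $X$,

$$M_+(X)=K_+(X)-\mathbf 1_{X=D^*}\,I_+(X):\!P_+(D)\!:_+.$$

Since $\tilde I=e^HI_+$, this gives the identity in Theorem 4.1(i).

The formulas are finite sums of Gaussian integrals, and make sense also on $\mathbb Z^4$. Regularity, the conditions for $j+1<j_{ab}$, and part (iii) follow from them directly. The bounds below supply the domination needed for analyticity and continuity. It remains to prove (4.1) for $M_+$, and part (iv).

### 7.3 Cancellation of the terms of low order

The collections consisting of one object $+\Pi(X',D)$ sum to the term subtracted in the definition of $M_+$. Those consisting of one object $-\Pi(X,D)$ sum to $-\tilde I(X)\Pi(X)$. We pair the parts of $\Pi(X)$ with the terms from which they came, using $\mathbb Eh_1=0$.

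It follows that $e^{H(X)}M_+(X)$ is a sum of terms (7.5) in which the product of activities is one of the following:

1. $\theta I(B)-\tilde I(B)\big(1+h_1+h_2+\frac12h_1^2\big)(B)$;
2. $(\theta I-\tilde I)(B)\,(\theta I-\tilde I)(B')-\tilde I(B\cup B')\,h_1(B)h_1(B')$, with $B\ne B'$;
3. $\big(\theta I(B^*)-\tilde I(B^*)\big)\,\theta:\!P(B)\!:$;
4. a product of at least two activities, of total order $d\ge3$;
5. $\theta M(Y)$, with $Y$ not small;
6. $\theta M(Y)-\tilde I(Y)T(Y)$, with $Y$ small.

An activity of order $d$, with support $Y$ and territory $X'$, satisfies

$$[\text{activity}]_{X'}\le c\,\big(x_{X'}(1+x_{X'})\big)^d\,\Omega(Y),\tag{7.6}$$

with an extra factor $k_M/\Gamma(Y)$ for $\theta M(Y)$.

For the last four rows of the table, this follows from the hypotheses, Lemma 7.1(b) and (7.2). For the first row, let $h=h_1+h_2=\tilde V-\theta V$. Then $[h_1]\le cx$ by (7.3), and $[h_2]\le cx^2$. Now use

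$$\theta I-\tilde I=\int_0^1h\,e^{-(1-u)\tilde V-u\theta V}\,du$$

and Lemma 7.1(b). Taylor's formula for the same interpolation shows that expressions 1–3 satisfy (7.6) with $d=3$.

### 7.4 Products and large polymers

Consider a term of one of the types 1–5, of total order $d\ge3$. For any fixed $\eta>0$, we have $(r^+)^3\le ct^{-3/2}e^{\eta t(r^+)^2}$, and $\delta t^{-3/2}\le\bar g^{1/10}$. Hence

$$x_{X'}\le c\,\bar g^{1/10}\exp\Big(\eta t\sum_{D\subset X'}(r_D^+)^2+\eta\sum_{B\subset X'}\rho_B^2\Big).\tag{7.7}$$

In the product of the bounds (7.6), estimate three factors $x_{X'}$ by $x_X$. Apply (7.7) to the other $d-3$ factors $x_{X'}$, and to the factors $1+x_{X'}$.

Each block $D$ lies in at most $c$ territories, so $d\le c|X|$. For small $\eta$, the resulting exponentials in $r^+$ are absorbed by (7.1). So is the factor

$$\|e^{-H(X)}\|^+_{X,\varphi}\le\exp\Big(c\delta^2\sum_{D\subset X}(r_D^+)^2\Big).$$

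The factors involving $\rho$ are integrated by Lemma 7.2. By (7.2), the contribution of the term to $\|M_+(X)\|^+_{X,\varphi}$ is at most

$$c^{|X|}\,\bar g^{(d-3)/10}\,\delta^3\,(r_X^+)^9\,w^+(X,\varphi)\prod_{\text{objects }M(Y)}\frac{k_M}{\Gamma(Y)}.\tag{7.8}$$

For a given $X$ there are at most $c^{|X|}$ terms. Indeed, a collection is determined by the role of each $j$-block and by boundedly many choices for each $D$.

We also need a geometric bound. A connected $Y$ is covered by a path through $2|Y|$ touching blocks, and any $L$ consecutive blocks of the path meet at most 16 blocks of scale $j+1$. Hence

$$|\bar Y|\le16\lceil2|Y|/L\rceil\le81+\tfrac12(|Y|-81)_+.\tag{7.9}$$

For types 1–4, (7.9) gives $|X|\le81d+\frac12\sum(|Y|-81)_+$, where the sum is over the objects $M(Y)$. So if $A\ge c$, then

$$c^{|X|}\Gamma^+(X)\le(cA)^{81d}\prod\Gamma(Y).$$

If $d=3$, there is no object $M(Y)$. If $d\ge4$, then $(cA)^{81d}k_M^d\,\bar g^{(d-3)/10}\le1$ for small $g$. The total contribution of types 1–4 is therefore at most

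$$(cA)^{243}\,\delta^3\,\Gamma^+(X)^{-1}(r_X^+)^9w^+(X,\varphi).\tag{7.10}$$

For type 5, (7.9) gives $\Gamma^+(X)\le\Gamma(Y)^{1/2}$. Also $|X|\le|Y|$ and $\Gamma(Y)\ge A^{|Y|/82}$. By (7.8), for large $A$ the total contribution is at most

$$\tfrac1{100}k_M\delta^3\,\Gamma^+(X)^{-1}(r_X^+)^9w^+(X,\varphi).\tag{7.11}$$

### 7.5 Small polymers

For type 6 we have $|X|\le16$, so $\Gamma^+(X)=1$. Lemma 7.1(b) and (7.1) give

$$\|e^{-H(X)}\tilde I(X\setminus Y)\|^+_{X,\varphi}\ \hat w(Y)\le2w^+(X,\varphi).$$

Write $r=r_X^+(\varphi)$ and $F=\mathbb E\theta M(Y)$. We claim that

$$\sum_{Y\text{ small},\ \bar Y=X}\frac{\|F-\tilde I(Y)T(Y)\|^+_{X,\varphi}}{\hat w(Y)}\le\big(c_0L^{-1}+o(1)\big)\,k_M\delta^3r^9.\tag{7.12}$$

There are at most $c_0L^4$ polymers in the sum. At most $c_0$ of them have observable components.

Suppose first that $r\ge L/4$. Then $r_Y(\varphi)\le5r/L$. By (7.4) and Lemma 7.1(b), together with (3.3), both $F$ and $\tilde I(Y)T(Y)$ have seminorm at most $c_0k_M\delta^3(r/L)^9\hat w(Y)$. This gives (7.12).

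Suppose now that $r<L/4$. Then $\hat w(Y)=1+o(1)$ and $\|\tilde I(Y)-1\|^+_{X,\varphi}=o(1)$, so it suffices to bound $F-T(Y)$. Expanded about $\varphi$, each scale-$j$ generator has scale-$(j+1)$ seminorm at most $r/L<\frac14$. By (7.4) at zero field, the Taylor series of $F$ at zero converges there, and

$$|(F-T(Y))_\alpha|^+_{X,\varphi}\le c_0\,k_M\delta^3\,(s^\alpha)^{-1}(2r/L)^{d_\alpha+1}.$$

For the bulk, this gains $L^{-5}$. For the components $a$ and $b$ it gains $L^{-p-1}$, against the factor $c_0L^p$ in (3.3). The component $ab$ vanishes unless $j\ge j_{ab}$, and then it gains $L^{-1}$ against the factor 8. This proves (7.12).

For large $L$, type 6 therefore also obeys the bound (7.11). Choose $k_M\ge100(cA)^{243}$, so that (7.10) does too. Since $\frac3{100}\delta^3\le\delta_+^3$, we obtain (4.1) at scale $j+1$.

### 7.6 The final scale

For part (iv), the torus is a single block of scale $N$. Use the same expansion with $\tilde V=V$ and without the factors $\Pi$. Lemma 7.2 holds for $C^\Lambda$, because no independence is needed for a single block. The difference $V-\theta V$ obeys (7.3).

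The empty collection gives $I(\Lambda)$. There are at most $c$ other collections, and each has order at least 1. By (7.2) and (7.6), each is $O(\delta)$ at $\varphi=0$. This completes the proof of Theorem 4.1. ∎
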